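\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem*{MenichiTheorem}{Menichi's Theorem}
\newtheorem*{VanishingTheorem}{Vanishing Theorem}
\newtheorem*{StructureTheorem}{Structure Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\RHom}{\mathrm{RHom}}

\begin{document}

\title[Free Loop Fibrations and the Euler Characteristic]
{Collapse of the Free Loop Fibration Kills the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that if the free loop fibration of a connected finite complex $X$ is totally non-cohomologous to zero over a field $k$, and $X$ is not $k$-acyclic, then the Euler characteristic of $X$ is zero in $k$. Menichi proved this for closed oriented manifolds by means of string topology, and conjectured it for simply connected finite complexes. Our proof needs no hypothesis on the fundamental group, and it uses the collapse only in a finite range of degrees, which is optimal. The result follows from a structure theorem for the cohomology ring of $X$. This theorem also gives divisibility of the Euler characteristic by higher powers of the characteristic of $k$, and it applies to spaces of maps from higher dimensional spheres. Finally, we extend the underlying vanishing formula of string topology from manifolds to all finite complexes, over any coefficient ring.
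\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a finite complex, by which we always mean a connected finite CW complex with a base point, and let $\chi(X)$ be its Euler characteristic. Unless other coefficients are displayed, (co)homology is taken over a field $k$ of characteristic $p\ge0$. Evaluating loops at the base point of $S^1$ gives the free loop fibration
\begin{equation}\label{free loop fibration}
\Omega X \xrightarrow{\ i\ } LX \xrightarrow{\ \ev\ } X.
\end{equation}
A fibration with fiber inclusion $i$ is called totally non-cohomologous to zero (TNCZ) if $i^*$ is onto. We say that it is TNCZ in degrees $\le N$ if $i^*$ is onto in these degrees. When \eqref{free loop fibration} is TNCZ, its Serre spectral sequence collapses, and $H^*(LX)$ is additively the tensor product of $H^*(X)$ and $H^*(\Omega X)$.

Although \eqref{free loop fibration} always has a section, it is seldom TNCZ. For simply connected $X$ and $p=0$, work of Smith \cite{Sm1} and Vigu\'e-Poirrier \cite{VP} shows that it is TNCZ exactly when $H^*(X)$ is a free graded commutative algebra. Smith \cite{Sm2} and Kuribayashi \cite{Ku} studied the problem in positive characteristic, where there are more examples. For instance, the free loop fibration of $\mathbb CP^r$ is TNCZ when $p$ divides $r+1=\chi(\mathbb CP^r)$. Menichi explained the appearance of the Euler characteristic here, using the computation of the loop coproduct due to Sullivan and Tamanoi (see \cite{Ta}).

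\begin{MenichiTheorem}[\cite{Me}, Theorem 1 and Corollary 2]
Let $M$ be a connected closed oriented manifold with orientation class $\omega$.

\textup{(i)} For every class $c\in H^*(LM)$ of positive degree, $\chi(M)\,c\cup\ev^*(\omega)=0$.

\textup{(ii)} If the free loop fibration of $M$ is TNCZ, then $\chi(M)=0$ in $k$, or $M$ is a point.
\end{MenichiTheorem}

The proof uses the Euler class of the normal bundle of the diagonal in $M\times M$, so it does not apply to general complexes. Menichi conjectured that part (ii) nevertheless holds for every simply connected finite complex (\cite{Me}, section 12). In this generality, ``point'' has to be read as ``$k$-acyclic space''. Our main result proves the conjecture, in a stronger form and for all fundamental groups.

To state it, for $d\ge1$ let $L^dX$ be the space of all maps $S^d\to X$, and consider the fibration
\begin{equation}\label{sphere fibration}
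\Omega^d X \xrightarrow{\ i\ } L^dX \xrightarrow{\ \ev\ } X,
\end{equation}
which is \eqref{free loop fibration} when $d=1$.

\begin{VanishingTheorem}[\textbf{Field Coefficients}]
Let $X$ be a finite complex which is not $k$-acyclic. Let $m$ and $n$ be the lowest and the highest degrees in which $\widetilde H^*(X)\ne0$, and let $b=\dim H^m(X)$.

\textup{(i)} If the free loop fibration \eqref{free loop fibration} is TNCZ in degrees $\le n+m-2$, then $\chi(X)=0$ in $k$. More precisely, if $m$ is odd, then $\chi(X)=0$ in $\mathbb Z$, and if $m$ is even, then $p>0$ and $p^b$ divides $\chi(X)$.

\textup{(ii)} Suppose that $X$ is simply connected and $1\le d\le m$. If \eqref{sphere fibration} is TNCZ in degrees $\le n+m-d-1$, then the same conclusions hold.
\end{VanishingTheorem}

Neither the range $n+m-2$ nor the exponent $b$ can be improved (Proposition \ref{sharpness}). Both sharpen the statement of Menichi's Theorem for manifolds as well.

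The theorem is a consequence of a restriction on the whole cohomology ring. Let $\sigma:H^q(X)\to H^{q-d}(\Omega^dX)$ be the $d$-fold cohomology suspension, whose definition is recalled in section \ref{preliminaries}.

\begin{StructureTheorem}
Let $X$ be a finite complex with $H^q(X)=0$ for $q>n$. Let $x_1,\dots,x_s\in H^*(X)$ be classes of degrees $m_1\le\dots\le m_s$ such that $\sigma x_1,\dots,\sigma x_s$ are linearly independent. Suppose that \eqref{sphere fibration} is TNCZ in degrees $\le n+m_s-d-1$. Put $h_j=2$ if $m_j$ is odd, and $h_j=p$ if $m_j$ is even.

\textup{(i)} If $p=0$, then every $m_j$ is odd.

\textup{(ii)} There is a graded subalgebra $B\subset H^*(X)$, containing all $x_j^{h_j}$, over which $H^*(X)$ is a free module with basis
\begin{equation*}
x_1^{a_1}x_2^{a_2}\cdots x_s^{a_s},\qquad 0\le a_j<h_j.
\end{equation*}

\textup{(iii)} The Poincar\'e polynomials of $X$ and $B$ satisfy
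\begin{equation}\label{factorization}
P_X(t)=P_B(t)\prod_{j=1}^s\bigl(1+t^{m_j}+\dots+t^{(h_j-1)m_j}\bigr).
\end{equation}
Hence $\chi(X)=0$ if some $m_j$ is odd, and $p^s$ divides $\chi(X)$ otherwise.
\end{StructureTheorem}

The point of the proof is that collapse produces derivations $\theta_j$ of $H^*(X)$ with $\theta_j(x_j)=1$. The use of such derivations to constrain the Euler characteristic goes back to Gottlieb \cite{Got}. His derivations come from families of self-maps of $X$ parametrized by spheres, whereas ours come from the Leray-Hirsch theorem.

Part (i) of Menichi's Theorem also extends to finite complexes, once it is phrased without the orientation class. Let $R$ be a commutative ring, and let $A=C_*(\Omega X;R)$ be the chain algebra of Moore loops. We call a class in $H_*(\Omega X;R)$ \emph{derived central} if it lies in the image of the projection from Hochschild cohomology
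\begin{equation}\label{projection}
\Pi:HH^{-*}(A,A)\longrightarrow H_*(A)=H_*(\Omega X;R).
\end{equation}
Over a field, this image is the $A_\infty$-center of Briggs and G\'elinas \cite{BG}. Let $\varepsilon:H_*(\Omega X;R)\to R$ be the augmentation, which is zero in positive degrees, and let $[*]\in H_0(LX;R)$ be the class of a constant loop.

\begin{VanishingTheorem}[\textbf{Ring Coefficients}]
Let $X$ be a finite complex, and let $a\in H_j(\Omega X;R)$ be derived central.

\textup{(i)} In $H_j(LX;R)$ we have $\chi(X)\bigl(i_*(a)-\varepsilon(a)[*]\bigr)=0$.

\textup{(ii)} The homology suspension of $a$ in $H_{j+1}(X;R)$ is annihilated by $\chi(X)$.
\end{VanishingTheorem}

For simply connected closed manifolds and field coefficients, this is the dual of part (i) of Menichi's Theorem (Remark \ref{manifold case}). Its proof is a differential graded version of the trace argument of Stallings \cite{St}.

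Section \ref{preliminaries} collects the facts we need about the fibration \eqref{sphere fibration}. In section \ref{field case}, we construct the derivations, and deduce the Structure Theorem and the Vanishing Theorem over a field. Section \ref{ring case}, which is independent of section \ref{field case}, treats ring coefficients. In section \ref{computations}, we check that our bounds are attained, and we apply the Structure Theorem to flag manifolds.

\bigskip

\section{Evaluation fibrations and the cohomology suspension}\label{preliminaries}

Write $H=H^*(X)$, and regard $H^*(L^dX)$ as a right $H$-module by $c\cdot y=c\cup\ev^*(y)$. Let $e:S^d\times L^dX\to X$ be the evaluation map, and let $\iota\in H^d(S^d)$ be the generator. The equation
\begin{equation*}
e^*(y)=1\times\ev^*(y)+\iota\times Dy
\end{equation*}
defines a linear map $D:H^q(X)\to H^{q-d}(L^dX)$. It is natural for all maps of spaces, whether or not they preserve base points. The cohomology suspension is $\sigma=i^*\circ D$.

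\begin{lemma}\label{Leibniz}
For homogeneous $y,z\in H$, we have
\begin{equation*}
D(yz)=Dy\cdot z+(-1)^{|y||z|}Dz\cdot y.
\end{equation*}
\end{lemma}
\begin{proof}
Since $e^*$ is multiplicative and $\iota^2=0$,
\begin{equation*}
D(yz)=Dy\cup\ev^*(z)+(-1)^{d|y|}\ev^*(y)\cup Dz.
\end{equation*}
Moving $\ev^*(y)$ past $Dz$ introduces the further sign $(-1)^{|y|(|z|-d)}$.
\end{proof}

Next we record a truncated form of the Leray-Hirsch theorem. The fiber need not be connected or of finite type.

\begin{lemma}\label{Leray-Hirsch}
Suppose that \eqref{sphere fibration} is TNCZ in degrees $\le N$. Let $W\subset H^{\le N}(L^dX)$ be a graded subspace which $i^*$ maps isomorphically onto $H^{\le N}(\Omega^dX)$. Then the map of right $H$-modules
\begin{equation*}
\mu:W\otimes H\longrightarrow H^*(L^dX),\qquad \mu(w\otimes y)=w\cdot y,
\end{equation*}
is bijective in degrees $\le N$ and injective in degree $N+1$.
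\end{lemma}
\begin{proof}
Consider the Serre spectral sequence, which is a spectral sequence of $H$-modules. The group $\pi_1(X)$ acts trivially on the image of $i^*$. Since $X$ is a finite complex, it follows that
\begin{equation*}
E_2^{q,r}\cong H^r(\Omega^dX)\otimes H^q(X)\cong W^r\otimes H^q\qquad\text{for } r\le N.
\end{equation*}
All elements of these rows are permanent cycles, being represented by their images under $\mu$. In particular, no nonzero differential starts in total degree $\le N$, and so none ends in total degree $\le N+1$. Thus $E_\infty^{q,r}=E_2^{q,r}$ whenever $r\le N$ and $q+r\le N+1$.

Filter $W\otimes H$ by the degree in $H$. We have shown that the associated graded map of $\mu$ is bijective in degrees $\le N$ and injective in degree $N+1$. The filtrations are finite, so the same holds for $\mu$.
\end{proof}

We also need a supply of classes with nonzero suspension.

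\begin{lemma}\label{bottom class}
Suppose that $X$ is not $k$-acyclic, and let $m$ be the lowest degree with $\widetilde H^m(X)\ne0$. Then $\sigma:H^m(X)\to H^{m-d}(\Omega^dX)$ is injective in each of the following cases.

\textup{(i)} $X$ is simply connected and $d\le m$.

\textup{(ii)} $d=1$, and \eqref{free loop fibration} is TNCZ in degrees $\le m-1$.
\end{lemma}
\begin{proof}
(i) First let $X=S^m$, with generator $u\in H^m(S^m)$. Let $\eta:S^{m-d}\to\Omega^dS^m$ be adjoint to the identity. The composite $e\circ(1\times i\eta)$ is the collapse map $S^d\times S^{m-d}\to S^d\wedge S^{m-d}=S^m$. Hence $\eta^*\sigma(u)\ne0$.

In general, the groups $H_q(X;\mathbb Z)$ for $0<q<m$ are finite, of order invertible in $k$. By Serre's Hurewicz theorem modulo this class of groups, $\pi_m(X)\otimes k\to H_m(X)$ is onto. So for any nonzero $x\in H^m(X)$ there is a based map $f:S^m\to X$ with $f^*x\ne0$. By naturality, $\sigma x\ne0$.

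(ii) Let $\pi=\pi_1(X)$. If $m=1$, then $\sigma$ is, up to sign, the inclusion of $\mathrm{Hom}(\pi,k)$ into the space $H^0(\Omega X)$ of all functions $\pi\to k$. So assume $m\ge2$.

The image of $i^*$ in degree $0$ consists of the class functions on $\pi$. Since $i^*$ is onto in this degree, $\pi$ is abelian. It is finitely generated and $\mathrm{Hom}(\pi,k)=0$, so it is finite, of order invertible in $k$. Thus the universal cover $Y$ of $X$ is a finite complex, and $H^*(X)=H^*(Y)^\pi$. Let $m'$ be the lowest degree with $\widetilde H^{m'}(Y)\ne0$. Then $2\le m'\le m$. Consider the diagram induced by the covering map:
\begin{equation*}
\begin{CD}
H^{m'-1}(LX) @>>> H^{m'-1}(LY)\\
@V{i^*}VV @VV{i^*}V\\
H^{m'-1}(\Omega X) @>>> H^{m'-1}(\Omega Y).
\end{CD}
\end{equation*}
The left map is onto by hypothesis. The bottom map is onto because $\Omega Y$ is a component of $\Omega X$. The right map is injective, because in the Serre spectral sequence for $LY\to Y$ we have $E_2^{q,r}=0$ for $0<q<m'$. Therefore the top map is onto, and so the deck transformations act trivially on $H^{m'-1}(LY)$.

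The map $D:H^{m'}(Y)\to H^{m'-1}(LY)$ commutes with deck transformations, and it is injective by (i). Hence $\pi$ acts trivially on $H^{m'}(Y)$. This shows that $m'=m$ and $H^m(X)\cong H^m(Y)$. Now (i) for $Y$ and the naturality of $\sigma$ give the assertion.
\end{proof}

\bigskip

\section{Vanishing theorem for field coefficients}\label{field case}

By a derivation of degree $-r$ of a graded commutative algebra, we mean a linear map $\theta$ lowering degrees by $r$ such that
\begin{equation*}
\theta(yz)=\theta(y)z+(-1)^{r|y|}y\,\theta(z).
\end{equation*}
By graded commutativity, this is equivalent to
\begin{equation}\label{derivation}
\theta(yz)=\theta(y)z+(-1)^{|y||z|}\theta(z)y.
\end{equation}

\begin{proposition}\label{existence of derivations}
Under the hypotheses of the Structure Theorem, $H=H^*(X)$ has derivations $\theta_1,\dots,\theta_s$, with $\theta_j$ of degree $-m_j$, such that $\theta_j(x_l)=\delta_{jl}$.
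\end{proposition}
\begin{proof}
Put $N=n+m_s-d-1$. Since $\sigma x_j\ne0$, we have $1\le d\le m_j\le n$. So $N\ge n-d$, and the image of $D$ lies in degrees $\le N$.

The classes $i^*(Dx_j)=\sigma x_j$ are linearly independent. Hence we can choose the subspace $W$ of Lemma \ref{Leray-Hirsch} so that it contains $Dx_1,\dots,Dx_s$. Choose linear functionals $\lambda_j:W\to k$, with $\lambda_j$ vanishing outside degree $m_j-d$, such that $\lambda_j(Dx_l)=\delta_{jl}$. As $\mu$ is bijective in degrees $\le N$, there is a unique graded linear map $\widetilde D:H\to W\otimes H$ with $\mu\widetilde D=D$. Define
\begin{equation*}
\theta_j:H\xrightarrow{\ \widetilde D\ }W\otimes H\xrightarrow{\ w\otimes y\,\mapsto\,\lambda_j(w)y\ }H.
\end{equation*}
This map lowers degrees by $m_j$. Since $\widetilde Dx_l=Dx_l\otimes1$, we have $\theta_j(x_l)=\delta_{jl}$.

It remains to verify \eqref{derivation}. If $|y|+|z|>n+m_j$, then both sides lie in $H^{>n}=0$. Otherwise, the element
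\begin{equation*}
\widetilde D(yz)-\widetilde Dy\cdot z-(-1)^{|y||z|}\widetilde Dz\cdot y\ \in\ W\otimes H
\end{equation*}
has degree at most $n+m_j-d\le N+1$. It lies in the kernel of $\mu$ by Lemma \ref{Leibniz}, and so it is zero by Lemma \ref{Leray-Hirsch}. Applying the right $H$-linear map $w\otimes y\mapsto\lambda_j(w)y$ gives \eqref{derivation}.
\end{proof}

\begin{remark}
Together with Lemma \ref{bottom class}, this already proves Menichi's conjecture. Indeed, if $\theta(x)=1$, then the graded commutator of $\theta$ with multiplication by $x$ is the identity of $H$. A graded commutator has supertrace zero, and the supertrace of the identity is $\chi(X)\cdot1\in k$.
\end{remark}

To obtain the finer statements, we split off one class at a time. The next lemma is a graded form of a standard argument from the theory of differentiably simple rings (compare \cite{Ha} and \cite{Yu}). We give the details.

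\begin{lemma}\label{splitting}
Let $C$ be a finite dimensional, nonnegatively graded, graded commutative $k$-algebra with $C^0=k$. Let $x\in C$ have degree $r>0$, and let $\theta$ be a derivation of degree $-r$ with $\theta(x)=1$. If $p=0$, then $r$ is odd.

Put $h=2$ if $r$ is odd, and $h=p$ if $r$ is even. Then there is a graded subalgebra $C'\subset C$, containing $\ker\theta$, over which $C$ is a free right module with basis $1,x,\dots,x^{h-1}$.
\end{lemma}
\begin{proof}
If $p=0$ and $r$ is even, then $\theta^a(x^a)=a!\ne0$ for all $a$. This is impossible, because $x$ is nilpotent.

We also write $x$ for the operator of left multiplication by $x$. We first construct a derivation $\vartheta$ of degree $-r$ such that
\begin{equation}\label{corrected derivation}
\vartheta(x)=1,\qquad \vartheta^h=0,\qquad \ker\theta\subset\ker\vartheta.
\end{equation}
There are two cases.

Suppose that $r$ is odd and $p\ne2$. Then $x^2=0$, and $\theta x+x\theta=1$ as operators. The operator $\theta^2$ is a derivation of even degree which kills the element $x$, so it commutes with the operator $x$. Put $\vartheta=\theta-x\theta^2$. The first and third conditions in \eqref{corrected derivation} are clear, and
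\begin{equation*}
\vartheta^2=\theta^2-(\theta x+x\theta)\theta^2+x^2\theta^4=0.
\end{equation*}

In the remaining case, $r$ is even or $p=2$. Then $h=p>0$, and no signs occur. For $\nu\ge1$, the operator $\delta_\nu=\theta^{p^\nu}$ is a derivation which kills the element $x$. So it commutes with the operators $x$ and $\theta$. It is zero for large $\nu$, for degree reasons. Put
\begin{equation*}
\vartheta=\theta+f,\qquad f=\sum_{\nu\ge1}x^{p^\nu-1}\delta_\nu.
\end{equation*}
This is a derivation of degree $-r$ satisfying the first and third conditions in \eqref{corrected derivation}. The operators $(\mathrm{ad}\,\theta)^a(f)$, $a\ge0$, are polynomials in $x$ and the $\delta_\nu$, so they commute with each other. In this situation, Jacobson's formula for the $p$-th power of a sum reads
\begin{equation*}
(\theta+f)^p=\theta^p+f^p+(\mathrm{ad}\,\theta)^{p-1}(f).
\end{equation*}
By Wilson's theorem, $(p^\nu-1)(p^\nu-2)\cdots(p^\nu-p+1)\equiv-1 \pmod p$. Therefore
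\begin{equation*}
\vartheta^p=\delta_1+\sum_{\nu\ge1}x^{p^{\nu+1}-p}\delta_{\nu+1}-\sum_{\nu\ge1}x^{p^\nu-p}\delta_\nu=0.
\end{equation*}
This establishes \eqref{corrected derivation} in both cases.

Let $C'=\ker\vartheta$, a graded subalgebra containing $\ker\theta$. For $c\in C'$ and $0\le a<h$, we have $\vartheta^a(x^ac)=a!\,c$ and $\vartheta^{a+1}(x^ac)=0$, and $a!$ is invertible in $k$. Given a relation $c_0+xc_1+\dots+x^ac_a=0$ with $a<h$ and coefficients in $C'$, we apply $\vartheta^a$ and find $c_a=0$. Hence $1,x,\dots,x^{h-1}$ are independent over $C'$.

If $\vartheta^{a+1}(y)=0$ with $a<h$, then $c=\vartheta^a(y)$ lies in $C'$, and $y-x^ac/a!$ is killed by $\vartheta^a$. Since $\vartheta^h=0$, induction on $a$ shows that $1,x,\dots,x^{h-1}$ generate $C$ over $C'$.
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
Let $\theta_1,\dots,\theta_s$ be as in Proposition \ref{existence of derivations}. Part (i) follows from Lemma \ref{splitting}. Note that every derivation of $H$ kills each $x_j^{h_j}$, since this element is either zero, or the $p$-th power of an element commuting with all of $H$.

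Apply Lemma \ref{splitting} to $x_1$ and $\theta_1$. We obtain a subalgebra $B_1\supset\ker\theta_1$ with $H=\bigoplus_{a<h_1}x_1^aB_1$. It contains $x_2,\dots,x_s$ and all $x_j^{h_j}$. Let $\rho:H\to B_1$ be the projection onto the summand with $a=0$. This is a map of $B_1$-bimodules. So for $l\ge2$, the restriction of $\rho\theta_l$ is a derivation of $B_1$. It sends $x_j$ to $\delta_{lj}$ for $j\ge2$, and it kills $x_j^{h_j}$ for all $j\ge1$.

We can therefore repeat the construction in $B_1$ with the classes $x_2,\dots,x_s$, and so on. This produces subalgebras
\begin{equation*}
H=B_0\supset B_1\supset\dots\supset B_s,
\end{equation*}
each containing all $x_j^{h_j}$, such that $B_{j-1}$ is free over $B_j$ with basis $1,x_j,\dots,x_j^{h_j-1}$. Taking $B=B_s$ proves (ii).

Formula \eqref{factorization} follows from (ii). At $t=-1$, the $j$-th factor of the product equals $0$ if $m_j$ is odd, and $p$ if $m_j$ is even. This proves (iii).
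\end{proof}

\begin{proof}[Proof of the Vanishing Theorem for field coefficients]
Let $x_1,\dots,x_b$ be a basis of $H^m(X)$. Their suspensions are linearly independent by Lemma \ref{bottom class}; in part (i) of the theorem, we use here that $m-1\le n+m-2$. Now apply the Structure Theorem with $s=b$ and $m_1=\dots=m_b=m$.
\end{proof}

\bigskip

\section{Vanishing theorem for ring coefficients}\label{ring case}

In this section, $R$ is a commutative ring and $A=C_*(\Omega X;R)$. We use homological grading, all tensor products are derived, and $A^e=A\otimes_RA^{\mathrm{op}}$. For an $A$-bimodule $M$, put $HH_*(A,M)=H_*(M\otimes_{A^e}A)$, and let
\begin{equation*}
\kappa:H_*(M)\longrightarrow HH_*(A,M)
\end{equation*}
be induced by $v\mapsto v\otimes1$. It is natural in $M$. By the theorem of Goodwillie \cite{Goo} and Burghelea-Fiedorowicz \cite{BF}, there is an isomorphism $HH_*(A,A)\cong H_*(LX;R)$, and under it $\kappa$ becomes $i_*$. In particular $\kappa(1)=[*]$.

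An element $z\in HH^{-j}(A,A)$ is a morphism $z:A\to A$ of degree $j$ in the derived category of bimodules, and the projection \eqref{projection} is given by $\Pi(z)=z(1)$. Let $z_*:HH_0(A,A)\to HH_j(A,A)$ be the induced map. Naturality of $\kappa$ gives
\begin{equation}\label{action on a point}
z_*[*]=i_*\bigl(\Pi(z)\bigr).
\end{equation}

We recall the trace of a perfect right $A$-module $P$. Put $P^\vee=\RHom_A(P,A)$. The evaluation $P^\vee\otimes_RP\to A$ is a map of bimodules, and the composite
\begin{equation*}
\RHom_A(P,P\otimes_AM)\simeq P\otimes_AM\otimes_AP^\vee\simeq M\otimes_{A^e}(P^\vee\otimes_RP)\longrightarrow M\otimes_{A^e}A
\end{equation*}
induces an $R$-linear map
\begin{equation*}
\tr_P:H_*\RHom_A(P,P\otimes_AM)\longrightarrow HH_*(A,M).
\end{equation*}
Each step is natural in $M$. Applying this naturality to $z:A\to A$, we obtain
\begin{equation}\label{naturality of trace}
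z_*\bigl(\tr_P(\id)\bigr)=\tr_P(z_P),
\end{equation}
where $z_P=1\otimes z$ is the endomorphism of degree $j$ of $P=P\otimes_AA$. The class $\tr_P(\id)\in HH_0(A,A)$ is the Euler class of $P$. It is additive in exact triangles, and its value on the shifted free module $A[q]$ is $(-1)^q\kappa(1)$ (see \cite{Ke} and \cite{Sh}).

\begin{lemma}\label{trivial module}
Let $P=R$, regarded as a right $A$-module through the augmentation.

\textup{(i)} $P$ is perfect, and $\tr_P(\id)=\chi(X)[*]$.

\textup{(ii)} For $z\in HH^{-j}(A,A)$ with $j\ge0$, we have $z_P=\varepsilon\bigl(\Pi(z)\bigr)\id$.
\end{lemma}
\begin{proof}
The module $P$ is quasi-isomorphic to the chain complex of the based path space of $X$. Filter the path space by the inverse images of the skeleta of $X$. The $q$-th subquotient is quasi-isomorphic to a direct sum of copies of $A[q]$, one for each $q$-cell. Since $X$ is finite, $P$ is perfect, and additivity gives (i).

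The complex $\RHom_A(A[q],R)$ is concentrated in degree $-q\le0$. By the same filtration, $\RHom_A(P,P)$ has no homology in positive degrees, and its homology in degree $0$ is $H^0(X;R)=R$, generated by the identity. Thus $z_P=0$ for $j>0$. For $j=0$, the endomorphism $z_P$ is a multiple of the identity. It acts on $H_0(P)=R$ by $\varepsilon(z(1))$, which identifies the multiple.
\end{proof}

\begin{proof}[Proof of the Vanishing Theorem for ring coefficients]
Write $a=\Pi(z)$, and take $P=R$ in \eqref{naturality of trace}. By Lemma \ref{trivial module} and \eqref{action on a point}, the left side is $\chi(X)\,i_*(a)$, and the right side is $\varepsilon(a)\chi(X)[*]$. This proves (i).

Up to sign, the homology suspension of $a$ is $e_*\bigl([S^1]\times i_*(a)\bigr)$. Since $e_*\bigl([S^1]\times[*]\bigr)=0$, part (ii) follows from (i).
\end{proof}

\begin{corollary}\label{bottom homology}
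Let $X$ be a simply connected finite complex, and suppose that $m$ is the lowest degree with $\widetilde H_m(X;R)\ne0$. If every class in $H_{m-1}(\Omega X;R)$ is derived central, then $\chi(X)$ annihilates $H_m(X;R)$.
\end{corollary}
\begin{proof}
By the Serre spectral sequence of the path fibration, the homology suspension $H_{m-1}(\Omega X;R)\to H_m(X;R)$ is onto.
\end{proof}

\begin{remark}\label{manifold case}
Let $X=M$ be a simply connected closed oriented $n$-manifold, and let $R$ be a field. Then the derived central classes form the image of the intersection map $I:H_{*+n}(LM)\to H_*(\Omega M)$, by \cite{FTV} and \cite{BG}. Since $i_*I(v)=\pm\,\ev^*(\omega)\cap v$, part (i) of our theorem says that $\chi(M)\,\ev^*(\omega)\cap v=0$ for all $v$ of degree greater than $n$. This is dual to part (i) of Menichi's Theorem.

At the other extreme, let $X$ be aspherical, so that $A\simeq\mathbb Z[\pi_1(X)]$ for $R=\mathbb Z$. A central element $\gamma\ne1$ of $\pi_1(X)$ is derived central, and $i_*(\gamma)-[*]$ has infinite order. We recover the theorem of Gottlieb and Stallings \cite{St} that $\chi(X)=0$ when such an element exists.
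\end{remark}

\bigskip

\section{Some computations}\label{computations}

We first show that the two numerical bounds in the Vanishing Theorem for field coefficients are best possible.

\begin{proposition}\label{sharpness}
\textup{(1)} Let $X=\mathbb CP^r$ with $r+1\ne0$ in $k$, or let $X=S^{2r}$ with $p\ne2$, where $r\ge1$. Then the free loop fibration is TNCZ in degrees $\le n+m-3$, although $\chi(X)\ne0$ in $k$.

\textup{(2)} Let $p>0$ and $X=(\mathbb CP^{p-1})^b$. Then the free loop fibration is TNCZ, $\dim H^2(X)=b$, and $\chi(X)=p^b$.
\end{proposition}
\begin{proof}
(1) Let $x$ generate $H^m(X)$. For $\mathbb CP^r$, we have $n+m-2=2r$ and $\Omega X\simeq S^1\times\Omega S^{2r+1}$. For $S^{2r}$, we have $n+m-2=4r-2$, and $H^*(\Omega X)$ has one basis element in each degree divisible by $2r-1$. In both cases, the cohomology of $\Omega X$ below degree $n+m-2$ is spanned by $1$ and $\sigma x=i^*(Dx)$.

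(2) By Cohen, Jones and Yan \cite{CJY},
\begin{equation*}
H_{*+2r}(L\mathbb CP^r;\mathbb Z)\cong\bigl(\Lambda[w]\otimes\mathbb Z[c,u]\bigr)\big/\bigl(c^{r+1},\ wc^r,\ (r+1)c^ru\bigr),
\end{equation*}
where $|w|=-1$, $|c|=-2$ and $|u|=2r$. When $p$ divides $r+1$, the universal coefficient theorem shows that the Poincar\'e series of $L\mathbb CP^r$ over $k$ is
\begin{equation*}
(1+t^2+\dots+t^{2r})\,\frac{1+t}{1-t^{2r}}.
\end{equation*}
This is the product of the series of the base and the fiber. Hence the Serre spectral sequence collapses, and the fibration is TNCZ. Now take $r=p-1$ and apply the K\"unneth theorem.
\end{proof}

The factorization \eqref{factorization} can exclude collapse even when $p$ divides the Euler characteristic, so that part (ii) of Menichi's Theorem gives no information. Flag manifolds illustrate this.

\begin{proposition}
Let $G$ be a nontrivial compact connected semisimple Lie group with maximal torus $T$. If the free loop fibration of $G/T$ is TNCZ over $k$, then $p=2$, and all the fundamental degrees of the Weyl group are even. In particular, the free loop fibration of $SU(r)/T$ is not TNCZ over any field when $r\ge3$.
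\end{proposition}
\begin{proof}
Let $d_1,\dots,d_\ell$ be the fundamental degrees, where $\ell$ is the rank of $G$. The space $G/T$ is simply connected, $\dim H^2(G/T)=\ell$, and over any field
\begin{equation*}
P_{G/T}(t)=\prod_{j=1}^\ell\frac{1-t^{2d_j}}{1-t^2}.
\end{equation*}
By Lemma \ref{bottom class} and the Structure Theorem, $p>0$, and this polynomial is divisible by $(1+t^2+\dots+t^{2(p-1)})^\ell$. So, as a polynomial in $t^2$, it vanishes to order at least $\ell$ at a primitive $p$-th root of unity. The $j$-th factor has a simple zero there if $p$ divides $d_j$, and no zero otherwise. Hence $p$ divides every $d_j$. One of the degrees equals $2$, so $p=2$. For $SU(r)$ the degrees are $2,3,\dots,r$.
\end{proof}

\end{document}
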